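\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The maximum number of steady states]{The maximum number of steady states of reaction networks, with and without absolute concentration robustness}
\author{Claude}
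\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many positive steady states a mass-action network of a given size can have, when size is measured by the number of species or by the dimension. A bimolecular network with $n$ species has at most $2^n-1$ nondegenerate positive steady states, and at most $2^{n-1}$ stable ones, in each stoichiometric compatibility class. A single reversible network attains both bounds. Absolute concentration robustness (ACR) in $k<n$ species lowers the first maximum to exactly $2^{n-k}-1$. For networks of dimension $d$ with ACR in $k\geq1$ species, the maximum is exactly $2^{d-k}$. We prove the corresponding formulas for every molecularity. For networks with bimolecular reactant complexes, we also determine to within one the number of reactions needed for any prescribed number of steady states. The upper bounds come from degree theory and B\'ezout's theorem. The extremal networks are built by repeatedly folding an interval, with one fold for each additional species.
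\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A reaction network with several stable steady states can act as a switch or a memory, and the number of these states limits how much it can store. A network has \emph{absolute concentration robustness} (ACR) if some species takes the same value at all positive steady states~\cite{SF}. In both cases, one wants to know how large a network must be in order to behave in a prescribed way.

Kaihnsa, Nguyen, and Shiu~\cite{KNS} studied this problem for ACR together with two nondegenerate steady states. They showed that a bimolecular network with both properties has at least $3$ species, at least $3$ reactions, and dimension at least $2$, and that these bounds are tight. We consider the problem for an arbitrary number of steady states.

\begin{question}\label{q:main}
How many species, how large a dimension, and how many reactions does a network need in order to have $m$ positive steady states, or $m$ stable ones? How do these numbers change when ACR is also required?
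\end{question}

For species and dimension, our answer is the following theorem. We write
\[
B(n,p)~:=~2\left\lceil p^n/2\right\rceil-1
\]
for the largest odd integer that does not exceed $p^n$.

\begin{theorem}[Main result]\label{thm:main}
Let $p\geq2$, and let $G$ be a network of molecularity at most $p$, with $n$ species and dimension $d$. Fix positive rate constants $\kappa$ and a stoichiometric compatibility class $P$.
\begin{enumerate}
\item The class $P$ contains at most $B(d,p)$ nondegenerate positive steady states, and at most $\lceil p^d/2\rceil$ stable positive steady states.
\item If $(G,\kappa)$ has ACR in $k\geq1$ species, then $P$ contains at most $\min\{p^{d-k},\,B(n-k,p)\}$ nondegenerate positive steady states.
\end{enumerate}
These bounds are sharp for all $p\geq2$ and $d\geq1$:
\begin{enumerate}
\setcounter{enumi}{2}
\item A reversible network with $d$ species attains both bounds in~(1) at the same rate constants.
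\item For $1\leq k\leq d$, the bound in~(2) is attained by a reversible network with $n=d$, and by a mass-conserving network with $n=d+1$. Both have ACR in $k$ species for all rate constants.
\end{enumerate}
\end{theorem}

Parts (1)--(4) are proved in Theorems~\ref{thm:upper}, \ref{thm:sharp}, \ref{thm:acr-upper}, and~\ref{thm:acr-sharp}, respectively. The case $p=2$ reads as follows.

\begin{corollary}[Smallest bimolecular networks]\label{cor:bimol}
For $m\geq2$, the minimum size of a bimolecular network with at least $m$ positive steady states of the indicated kind, in one compatibility class, is:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & number of species & dimension\\ \hline
nondegenerate & $\lceil\log_2(m+1)\rceil$ & $\lceil\log_2(m+1)\rceil$\\
stable & $\lceil\log_2 m\rceil+1$ & $\lceil\log_2 m\rceil+1$\\
nondegenerate, with ACR & $\lceil\log_2(m+1)\rceil+1$ & $\lceil\log_2 m\rceil+1$
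\end{tabular}
\end{center}
\end{corollary}

Thus the stable positive steady states of a bimolecular network with $n$ species can store $n-1$ bits, and no more. For $m=2$, the last row gives the bounds on species and dimension from~\cite{KNS}.

Our second result concerns the number of reactions. Here only the reactant complexes are required to be bimolecular.

\begin{theorem}[Number of reactions]\label{thm:main-reactions}
Let $r\geq3$. A network with $r$ reactions and bimolecular reactant complexes has at most $2^{r-2}$ nondegenerate positive steady states in each compatibility class. There is such a network that, for \emph{every} choice of rate constants, has ACR and has $2^{r-3}$ nondegenerate positive steady states in some class.
\end{theorem}

The minimum number of reactions for $m\geq2$ nondegenerate steady states is therefore $\lceil\log_2m\rceil+2$ or $\lceil\log_2m\rceil+3$, whether or not ACR is required. The proof, in Section~\ref{sec:reactions}, also shows that multistationarity can force robustness. If such a network is nondegenerately multistationary and has the fewest reactant complexes that its dimension permits, then some concentration, or some ratio of two concentrations, is the same at all positive steady states (Proposition~\ref{prop:shared}).

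Earlier work on the smallest multistationary and multistable networks treats mainly two or three steady states, or networks of low dimension~\cite{BBH-planar,JS,KNS,TX,TZ,Wilhelm}. Upper bounds for a given network have been derived from B\'ezout's theorem and from mixed volumes~\cite{BF,OSS}. When the molecularity is unrestricted, the problem belongs to fewnomial theory, where the known upper and lower bounds are far apart~\cite{Bihan,BS}. As for constructions, phosphorylation cycles have arbitrarily many stable steady states~\cite{FRW,TG}, and disjoint copies of a two-species bistable network yield $2^{\lfloor n/2\rfloor}$ of them. To our knowledge, the maxima in Theorem~\ref{thm:main} have not been determined before, apart from small cases.

The main difficulty is to make half of the steady states stable while reaching B\'ezout's bound. Our networks have one slow species and a chain of fast ones, and each fast species folds an interval onto a shorter one. The use of folding to obtain exponential growth is familiar from optimization~\cite{BN,KM,Murty} and from neural networks~\cite{Yarotsky}. We show that it can be carried out within the sign restrictions of mass action, with no auxiliary species and no increase in molecularity.

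Section~\ref{sec:background} fixes notation, and Section~\ref{sec:prelim} develops the folding construction. We prove Theorem~\ref{thm:main} in Section~\ref{sec:species} and Theorem~\ref{thm:main-reactions} in Section~\ref{sec:reactions}. Section~\ref{sec:discussion} lists what remains open.

\section{Background}\label{sec:background}

We recall reaction networks (Section~\ref{sec:networks}), their steady states and ACR (Section~\ref{sec:mass-action}), and two classical facts about polynomial systems (Section~\ref{sec:bezout}).

\subsection{Reaction networks}\label{sec:networks}
A \emph{complex} in the species $X_1,\dots,X_n$ is a sum $y_1X_1+\dots+y_nX_n$, which we identify with the vector $y\in\Z^n_{\geq0}$. A \emph{reaction network} is a finite, nonempty set of \emph{reactions} $y\to y'$ between distinct complexes, where $y$ is the \emph{reactant} and $y'$ is the \emph{product}.

For $x\in\R^n$, let $\sigma(x):=x_1+\dots+x_n$. The \emph{molecularity} of a complex $y$ is $\sigma(y)$. A network has \emph{molecularity at most $p$} if all of its reactants and products do, and \emph{bimolecular} means molecularity at most $2$. A network is \emph{reversible} if it contains the reverse of each of its reactions. We call it \emph{mass-conserving} if $\sigma(y)=\sigma(y')$ for every reaction.

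\subsection{Mass-action systems}\label{sec:mass-action}
A network $G$ and positive rate constants $\kappa$ define the \emph{mass-action system} $(G,\kappa)$:
\begin{equation}\label{eq:ode}
\frac{dx}{dt}~=~\sum_{y\to y'}\kappa_{y\to y'}\,x^{y}\,(y'-y)~=:~f(x).
\end{equation}
The \emph{stoichiometric subspace} $S$ is the span of the vectors $y'-y$, and $\dim S$ is the \emph{dimension} of~$G$. The network is \emph{full-dimensional} if $S=\R^n$. The \emph{(stoichiometric) compatibility classes} are the sets $(x^\circ+S)\cap\R^n_{\geq0}$ with $x^\circ\in\R^n_{>0}$.

A \emph{positive steady state} is a zero $x^*\in\R^n_{>0}$ of $f$. It is \emph{nondegenerate} if the restriction of the Jacobian matrix $df(x^*)$ to $S$ is invertible. It is \emph{hyperbolic} if no eigenvalue of this restriction has real part zero, and \emph{exponentially stable} if all have negative real part. It is \emph{stable} if it is asymptotically stable within its compatibility class. Exponential stability implies stability. Hyperbolic steady states persist, with the same stability, under $C^1$-small perturbations of the vector field on the class.

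\begin{definition}[ACR]
The system $(G,\kappa)$ has \emph{ACR in $X_i$} if it has a positive steady state and all of its positive steady states, in all compatibility classes, have the same $i$-th coordinate. The network $G$ has \emph{unconditional ACR in $X_i$} if this holds for every $\kappa$.
\end{definition}

\subsection{Polynomial systems}\label{sec:bezout}
A common zero of $d$ polynomials in $d$ variables is \emph{nondegenerate} if their Jacobian matrix is invertible there.

\begin{lemma}[B\'ezout, Noether]\label{lem:bezout}
Let $q_1,\dots,q_d$ be real polynomials in $d\geq1$ variables, with $\deg q_i\leq p_i$ and $p_i\geq1$.
\begin{enumerate}
\item They have at most $p_1\cdots p_d$ nondegenerate common zeros.
\item Suppose that all $p_i$ equal $p$ and that there are $p^d$ nondegenerate common zeros. Then the degree-$p$ parts of the $q_i$ have no common zero in $\C^d\smallsetminus\{0\}$. Moreover, every polynomial of degree at most $p$ that vanishes at the $p^d$ zeros is a linear combination of $q_1,\dots,q_d$.
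\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize $q_i$ to degree $p_i$. The degrees of the irreducible components of the complex projective zero set add up to at most $p_1\cdots p_d$~\cite[Example~12.3.1]{Fulton}. This gives~(1). In case~(2), it shows that the zero set consists of the $p^d$ given points, so none lies at infinity. These points form a reduced complete intersection, and so the $d$ forms generate their homogeneous ideal, by the theorem of Noether and Lasker (see~\cite{EGH}). The degree-$p$ part of this ideal is the span of the $d$ forms.
\end{proof}

\section{Results on polynomial vector fields and their zeros}\label{sec:prelim}

This section contains the tools for our constructions. Section~\ref{sec:realization} describes the vector fields that arise from networks of molecularity at most $p$. Section~\ref{sec:slow} concerns stability, and Section~\ref{sec:folding} introduces the folding equations.

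\subsection{Networks of bounded molecularity}\label{sec:realization}
Condition~(a) below is the condition of H\'ars and T\'oth~\cite{HT}. The bound on the molecularity of the products adds condition~(b).

\begin{lemma}[Realization]\label{lem:realization}
A nonzero polynomial vector field $f$ on $\R^n$ of degree at most $p$ has the form~\eqref{eq:ode} for a network of molecularity at most $p$ if and only if:
\begin{enumerate}[(a)]
\item for each $i$, all coefficients of $f_i|_{x_i=0}$ are nonnegative, and
\item all coefficients of the degree-$p$ part of $f_1+\dots+f_n$ are nonpositive.
\end{enumerate}
\end{lemma}

\begin{proof}
A reaction cannot consume a species that is absent from its reactant, which gives~(a). If $\sigma(y)=p$, then $\sigma(y'-y)\leq0$, which gives~(b).

Conversely, let $v\neq0$ be the coefficient vector of a monomial $x^y$ in $f$. By~(a), $v_i<0$ implies $y_i\geq1$. If $\sigma(y)<p$, we use the reactions $y\to y+\sign(v_i)X_i$ with rate constants $|v_i|$. If $\sigma(y)=p$, let $V^+$ and $V^-$ be the sums of $|v_i|$ over the positive and the negative entries of $v$. By~(b), we have $V^+\leq V^-$, and so $V^->0$. For indices with $v_i<0$ and $v_j>0$, we use
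\[
y\to y-X_i+X_j\ \text{ with rate constant }\frac{|v_i|\,v_j}{V^-},
\qquad
y\to y-X_i\ \text{ with rate constant }|v_i|\Big(1-\frac{V^+}{V^-}\Big).
\]
Reactions with rate constant zero are omitted. In both cases, the reactions contribute $x^yv$ to~\eqref{eq:ode}.
\end{proof}

\subsection{One slow variable}\label{sec:slow}
The next lemma is a standard step in stabilizing a matrix by diagonal scaling~\cite{FF}.

\begin{lemma}\label{lem:slow}
Let $J(\delta)=\left(\begin{smallmatrix}a&b^{\top}\\ c&D\end{smallmatrix}\right)$ be a real $n\times n$ matrix that depends continuously on $\delta\geq0$, where $a$ is a scalar. Assume that at $\delta=0$ all eigenvalues of $D$ have negative real part. Then, for small $\delta>0$, the matrix $\diag(\delta,1,\dots,1)J(\delta)$ has $n-1$ eigenvalues with negative real part, and its remaining eigenvalue is real and has the sign of $s:=a-b^{\top}D^{-1}c$.
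\end{lemma}

\begin{proof}
As $\delta\to0$, all but one of the eigenvalues tend to those of $D$. The remaining one tends to $0$, and so it is real. The product of all the eigenvalues is $\delta s\det D$, and the product of the first $n-1$ has the sign of $\det D$.
\end{proof}

If $J$ is the Jacobian matrix of $(h_1,\dots,h_n)$ at some point, then $s$ is the derivative of $h_1$ with respect to $x_1$ along the curve through that point on which $h_2,\dots,h_n$ are constant.

\subsection{Folding an interval}\label{sec:folding}
Fix $p\geq2$. Let $\varphi(w):=T_p(1-2w)$, where $T_p$ is the Chebyshev polynomial, and let $t_\ell:=\frac12\big(1-\cos\frac{\ell\pi}{p}\big)$ for $0\leq\ell\leq p$. Then $\varphi(t_\ell)=(-1)^\ell$, and the critical points of $\varphi$ are $t_1,\dots,t_{p-1}$. Put $\theta:=t_1$. For $j\geq1$ and $0\leq\ell\leq p-1$, define
\[
\varphi_j(w)~:=~\theta^{(j-1)p}\,\varphi(\theta^{1-j}w),
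\qquad
I_{j,\ell}~:=~(\theta^{j-1}t_\ell,\ \theta^{j-1}t_{\ell+1}).
\]
The following facts are immediate.
\begin{enumerate}
\item[(F1)] Every $\varphi_j$ has the leading term $L(-w)^p$, where $L:=2^{2p-1}$. The $p-1$ roots of $\varphi_j'$ are real and at least $\theta^j$.
\item[(F2)] The polynomial $\varphi_j$ maps each of $I_{j,0},\dots,I_{j,p-1}$ bijectively onto one and the same interval, and $\varphi_j'$ has the sign $(-1)^{\ell+1}$ on $I_{j,\ell}$.
\item[(F3)] Each $I_{j+1,\ell}$ is contained in $I_{j,0}=(0,\theta^j)$.
\end{enumerate}

Let $w_1$ be $a+x_1$ or $a-x_1$, for some constant $a$. For $j=2,\dots,n$, define
\begin{equation}\label{eq:h}
w_j~:=~w_{j-1}-x_j,
\qquad
h_j~:=~\varphi_{j-1}(w_{j-1})-\varphi_{j-1}(w_j).
\end{equation}
Then $w_1,\dots,w_n$ are affine coordinates on $\R^n$. The polynomial $h_j$ has degree $p$, depends only on $x_1,\dots,x_j$, and is divisible by $x_j$.

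\begin{lemma}[Folding]\label{lem:folding}
Let $0<b<\theta^{n-1}$ and $\ell=(\ell_1,\dots,\ell_{n-1})\in\{0,\dots,p-1\}^{n-1}$. There is a unique point $x(b,\ell)\in\R^n$ at which $w_n=b$, $h_2=\dots=h_n=0$, and $w_j\in I_{j,\ell_j}$ for all $j<n$. At this point:
\begin{enumerate}
\item $x_2,\dots,x_n\geq0$ and $b\leq w_1<1$, with $w_1=b$ if and only if $\ell=0$;
\item the matrix $(\partial h_i/\partial x_j)_{i,j\geq2}$ is lower triangular, with negative diagonal entries;
\item along the curve $h_2=\dots=h_n=0$, the derivative $dw_n/dw_1$ has the sign $(-1)^{\ell_1+\dots+\ell_{n-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We determine $w_{n-1},\dots,w_1$ in turn. By the choice of $b$ and by~(F3), we have $w_{j+1}\in I_{j,0}$. By~(F2), exactly one $w_j\in I_{j,\ell_j}$ satisfies $\varphi_j(w_j)=\varphi_j(w_{j+1})$. It equals $w_{j+1}$ if $\ell_j=0$, and it is larger otherwise. This proves existence, uniqueness, and~(1). Part~(2) holds because $\partial h_j/\partial x_j=\varphi_{j-1}'(w_j)$ and $w_j\in I_{j-1,0}$. For~(3), note that $dw_{j+1}/dw_j=\varphi_j'(w_j)/\varphi_j'(w_{j+1})$ has the sign $(-1)^{\ell_j}$.
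\end{proof}

Distinct pairs $(b,\ell)$ give distinct points. Many of these points lie on coordinate hyperplanes, but small inflows move them into the positive orthant.

\begin{proposition}[From folds to positive zeros]\label{prop:zeros}
Let $h_1$ be a polynomial, and let $Z$ be a finite set of points $x(b,\ell)$. Assume that at each point of $Z$ we have $x_1>0$ and $h_1=0$, and that the derivative $s$ of $h_1$ with respect to $x_1$ along the curve $h_2=\dots=h_n=0$ is nonzero. Then for all small $\delta>0$, and then all small $\eps>0$, the vector field
\begin{equation}\label{eq:F}
F~:=~(\delta h_1,\ h_2+\eps,\ \dots,\ h_n+\eps)
\end{equation}
has a positive hyperbolic zero near each point of $Z$. This zero is exponentially stable if and only if $s<0$.
\end{proposition}

\begin{proof}
Let $\eps=0$. By Lemmas~\ref{lem:slow} and~\ref{lem:folding}(2), for small $\delta$ the points of $Z$ are hyperbolic zeros of $F$ with the stated stability. They persist for small $\eps>0$, and their positive coordinates stay positive. Suppose that $x_j=0$ at a point of $Z$, so that $j\geq2$. Write $h_j=x_jq_j$. At that point, $q_j=\partial h_j/\partial x_j<0$. Hence $x_j=-\eps/q_j>0$ at the perturbed zero.
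\end{proof}

\section{Main results on species and dimension}\label{sec:species}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:general} treats arbitrary networks, and Section~\ref{sec:acr} treats networks with ACR.

\subsection{Arbitrary networks}\label{sec:general}
Degree theory is a standard tool for counting steady states of conservative or dissipative systems~\cite{CFMW,CHW}. A network of molecularity at most $p$ need not be either. However, it can be made dissipative by a perturbation that does not raise the degree of the polynomials.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $G$ have molecularity at most $p$ and dimension $d$. For all rate constants, each compatibility class contains at most $B(d,p)$ nondegenerate positive steady states and at most $\lceil p^d/2\rceil$ stable positive steady states.
\end{theorem}

\begin{proof}
Let $P$ be the class of a positive point $x^\circ$. Consider any finite set of positive steady states in~$P$, each of which is nondegenerate or stable. They are isolated zeros of $f|_P$, so we can surround them by disjoint closed balls in the relative interior of $P$ that contain no other zeros. The Brouwer degree of $-f$ on such a ball is $\pm1$ for a nondegenerate steady state. It is $+1$ for a stable one~\cite[\S52]{KZ}.

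For $\eps>0$, let
\[
g(x)~:=~f(x)+\eps\,(1+\sigma(x))^{p-1}(x^\circ-x).
\]
This vector field has degree at most $p$ and maps $x^\circ+S$ into $S$. Fix $\eps$ so small that $-g$ and $-f$ have the same Brouwer degree on each ball.

If $x\in P$ and $x_i=0$, then $g_i(x)>0$, by Lemma~\ref{lem:realization}(a). By Lemma~\ref{lem:realization}(b), there is a constant $M$ such that $\sigma(f(x))\leq M(1+\sigma(x))^{p-1}$ on $\R^n_{\geq0}$. Hence, if $x\in P$ and $\sigma(x)=R$, then
\[
\sigma(g(x))~\leq~(1+R)^{p-1}\big(M+\eps(\sigma(x^\circ)-R)\big),
\]
which is negative for large $R$. Fix such an $R>\sigma(x^\circ)$, large enough that the polytope $P_R:=P\cap\{\sigma\leq R\}$ contains all the balls. The field $x^\circ-x$ satisfies the same strict inequalities on the relative boundary of $P_R$. So the linear homotopy from $g$ to $x^\circ-x$ has no zero on that boundary, and $-g$ has Brouwer degree $1$ on $P_R$.

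By Sard's theorem, we may add a small vector of $S$ to $g$ so that all zeros in $P_R$ become nondegenerate, without changing any of these Brouwer degrees. Let $N_+$ and $N_-$ count the zeros of $-g$ in $P_R$ with index $+1$ and $-1$. Then $N_+-N_-=1$, and $N_++N_-\leq p^d$ by Lemma~\ref{lem:bezout}(1). Therefore
\[
N_+\leq\lceil p^d/2\rceil
\qquad\text{and}\qquad
N_++N_-=2N_+-1\leq B(d,p).
\]
Every ball contains a zero, and every ball around a stable steady state contains a zero of index $+1$. The two bounds follow.
\end{proof}

Let $K_{n,p}$ denote the network that consists of all reactions between complexes of molecularity at most $p$ in $n$ species. It is reversible and full-dimensional.

\begin{theorem}[The bounds are attained]\label{thm:sharp}
For all $n\geq1$ and $p\geq2$, there are rate constants for which $K_{n,p}$ has $B(n,p)$ hyperbolic positive steady states, of which $\lceil p^n/2\rceil$ are exponentially stable.
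\end{theorem}

\begin{proof}
Choose $0<b_0<\dots<b_{p-1}<\theta^{n-1}$, and let $Q(w):=L\prod_{i}(b_i-w)$. Put $a:=0$ if $p$ is odd, and $a:=b_0$ if $p$ is even. Take $w_1:=a+x_1$ in~\eqref{eq:h}. For a constant $\mu>1$ to be chosen, define
\begin{equation}\label{eq:h1}
h_1~:=~(-1)^{p+1}Q(w_n)-\mu\,(h_2+\dots+h_n).
\end{equation}

{\bf Step 1: the zeros.}
The polynomial $h_1$ vanishes at the $p^n$ points $x(b_{\ell_n},\ell)$, where $\ell_1,\dots,\ell_n\in\{0,\dots,p-1\}$. By Lemma~\ref{lem:folding}(1), we have $x_1=w_1-a>0$ at all of them, with one exception: if $p$ is even, then $x_1=0$ at the point with $\ell_1=\dots=\ell_n=0$. Let $Z$ consist of the $B(n,p)$ points with $x_1>0$.

Along the curve $h_2=\dots=h_n=0$, we have $h_1=(-1)^{p+1}Q(w_n)$. Since $Q'(b_i)$ has the sign $(-1)^{i+1}$, Lemma~\ref{lem:folding}(3) gives
\[
\sign(s)~=~(-1)^{p+\ell_1+\dots+\ell_n}.
\]
If $p$ is even, then $s<0$ for $p^n/2$ points, and the exceptional point is not among them. If $p$ is odd, then $s<0$ for $(p^n+1)/2$ points.

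{\bf Step 2: the terms of $h_1$ that do not contain $x_1$.}
For $j<n$, write
\[
\varphi_j(a-y)=\sum_{i=0}^pc_{j,i}\,y^i
\qquad\text{and}\qquad
(-1)^{p+1}Q(a-y)=\sum_{i=0}^pe_i\,y^i.
\]
The derivative of $\varphi_j(a-y)$ with respect to $y$ is $pL\prod_\tau(y+\tau-a)$, where $\tau$ runs over the roots of~$\varphi_j'$. By~(F1), $\tau\geq\theta^{n-1}>a$. Hence $c_{j,i}>0$ for all $i\geq1$. Also, $e_0\geq0$ by the choice of $a$.

Let $y_1:=0$ and $y_j:=x_2+\dots+x_j$. When $x_1=0$, we have $w_j=a-y_j$. Writing $y_n^i$ as a telescoping sum, we obtain
\[
h_1|_{x_1=0}~=~e_0+\sum_{j=2}^n\sum_{i=1}^p\big(e_i+\mu\,c_{j-1,i}\big)\big(y_j^i-y_{j-1}^i\big).
\]
Each $y_j^i-y_{j-1}^i$ has nonnegative coefficients. We can therefore fix $\mu>1$ so that $h_1|_{x_1=0}$ has nonnegative coefficients.

{\bf Step 3: the terms of degree $p$.}
Let $u:=x_1-y_n$. By~(F1), the degree-$p$ part of $h_2+\dots+h_n$ telescopes to $(-1)^pL(x_1^p-u^p)$. The degree-$p$ part of $(-1)^{p+1}Q(w_n)$ is $-Lu^p$. Put $\nu:=\mu-(-1)^p$, which is positive. Then
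\begin{equation}\label{eq:top}
\text{the degree-$p$ part of }\ h_1+\nu\,(h_2+\dots+h_n)\ \text{ is }\ -Lx_1^p.
\end{equation}

{\bf Step 4: the network.}
Choose $\delta$ and $\eps$ as in Proposition~\ref{prop:zeros}. By Step~1, the field $F$ in~\eqref{eq:F} has the required zeros. It satisfies condition~(a) of Lemma~\ref{lem:realization}, by Step~2 and because $x_j$ divides $h_j$ for $j\geq2$. Now pass to the coordinates $z_1:=x_1/\delta$ and $z_j:=\nu x_j$ for $j\geq2$. This preserves condition~(a), positivity, and eigenvalues. In these coordinates, condition~(b) holds by~\eqref{eq:top}.

By Lemma~\ref{lem:realization}, the system comes from a subnetwork of $K_{n,p}$. We give the remaining reactions of $K_{n,p}$ small rate constants, and the hyperbolic steady states persist.
\end{proof}

\begin{example}[A bimolecular network with $2^{n-1}$ stable steady states]\label{ex:bimol}
Let $p=2$, and rescale concentrations so that $(0,\theta^{n-1})$ becomes $(0,4)$. Take $b_0=1$, $b_1=3$, and $\mu=2$. Up to a common positive factor, and with $\beta_j:=2^{n+3-j}-2$, we get
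\[
h_j=x_j\big(2x_1-2(x_2+\dots+x_{j-1})-x_j-\beta_j\big),
\qquad
h_1=2x_1-x_1^2+\sum_{j\geq2}(\beta_j-2)x_j-\sum_{j\geq2}h_j.
\]
With $x_1/\delta$ as the concentration of $X_1$, the field~\eqref{eq:F} comes from the following network, where $2\leq j\leq n$ and $2\leq i<j$:
\begin{gather*}
X_1\underset{\delta^2}{\overset{2\delta}{\rightleftarrows}}2X_1,
\qquad
X_1+X_j\underset{1}{\overset{2\delta}{\rightleftarrows}}2X_j,
\qquad
X_i+X_j\xrightarrow{2}X_i+X_1,\\
0\xrightarrow{\eps}X_j\xrightarrow{\beta_j}X_1,
\qquad
X_j\xrightarrow{\beta_j-2}X_1+X_j.
\end{gather*}
For $n=3$, the seven positive zeros of~\eqref{eq:F} lie near
\[
(2,0,0),\quad(4,0,2),\quad(6,0,6),\quad(8,2,6),\quad(10,6,2),\quad(12,10,0),\quad(14,14,0).
\]
The first, third, fifth, and seventh are stable.

The equations $h_2=\dots=h_n=0$ involve the triangular matrix of Murty's complementarity problem~\cite{Murty}. Along their stable branch, the linear part $2x_1+\sum_j(\beta_j-2)x_j$ is a piecewise linear approximation of $x_1^2$, of the kind used in~\cite{Yarotsky}. The steady states are the points where this approximation is exact.
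\end{example}

\begin{remark}[Conservation of mass]
The bounds in Theorem~\ref{thm:upper} are also attained by a reversible, mass-conserving network with $d+1$ species. As in~\cite{BBH-adding}, add an abundant species $X_0$ to $K_{d,p}$. Specifically, replace each complex $y$ by $y+(p-\sigma(y))X_0$, and divide the rate constants of reactions leaving $y$ by $T^{p-\sigma(y)}$. On the class with total mass $T$, the equations for $x_1,\dots,x_d$ converge to the original ones as $T\to\infty$, in $C^1$ on compact sets.
\end{remark}

\subsection{Networks with ACR}\label{sec:acr}
ACR confines the positive steady states to an affine subspace. A steady state can be nondegenerate even though it is a degenerate zero of the equations for the remaining species, so the next result does not follow directly from Theorem~\ref{thm:upper}.

\begin{theorem}[Upper bounds under ACR]\label{thm:acr-upper}
Let $G$ have molecularity at most $p$, where $p\geq2$, with $n$ species and dimension $d$. If $(G,\kappa)$ has ACR in $k\geq1$ species, then each compatibility class contains at most $\min\{p^{d-k},B(n-k,p)\}$ nondegenerate positive steady states.
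\end{theorem}

\begin{proof}
Let the ACR species be $X_1,\dots,X_k$, and let $E$ be the affine subspace on which they take their steady-state values. We may assume that the class contains a nondegenerate positive steady state~$x^*$. Then $f:\R^n\to S$ is a submersion at $x^*$. The nearby steady states form a manifold that lies in $E$ and whose tangent space at $x^*$ is complementary to $S$. It follows that $E$ is transversal to $x^*+S$, and so $E':=E\cap(x^*+S)$ has dimension $d-k\geq0$.

Consider any finite set of nondegenerate positive steady states in the class. They lie in $E'$, and the differential of $f|_{E'}$ is injective at each of them. So they are nondegenerate zeros of $d-k$ generic linear combinations $q_1,\dots,q_{d-k}$ of the polynomials $f_i|_{E'}$. By Lemma~\ref{lem:bezout}(1), there are at most $p^{d-k}$ of them. (If $d=k$, then $E'$ is a point.)

We have $p^{d-k}\leq B(n-k,p)$ unless $d=n>k$ and $p$ is even. In that case, suppose for contradiction that there are exactly $p^{n-k}$ nondegenerate positive steady states. Let $g_i:=f_i|_E$, viewed as a polynomial in $x_{k+1},\dots,x_n$. By Lemma~\ref{lem:bezout}(2), the polynomials $g_1,\dots,g_n$ have the same span as $q_1,\dots,q_{n-k}$, and
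\begin{equation}\label{eq:no-infinity}
\text{the degree-$p$ parts of $g_1,\dots,g_n$ have no common zero in $\C^{n-k}\smallsetminus\{0\}$.}
\end{equation}
A monomial of degree $p$ in $x_{k+1},\dots,x_n$ has the same coefficient in $g_i$ as in $f_i$. By Lemma~\ref{lem:realization}, this coefficient is nonnegative if the monomial does not contain $x_i$, and the sum of these coefficients over $i=1,\dots,n$ is nonpositive. We consider two cases.

{\bf Case 1:} $g_{k+1},\dots,g_n$ are linearly independent.
Then they form a basis of the span of the $q_i$, so the vector field $(g_{k+1},\dots,g_n)$ has $p^{n-k}$ nondegenerate positive zeros. It inherits condition~(a) of Lemma~\ref{lem:realization} from $f$. It satisfies condition~(b) because the degree-$p$ coefficients of $g_1,\dots,g_k$ are nonnegative. So it comes from a network of molecularity at most $p$, which is full-dimensional because the Jacobian matrix is invertible at these zeros. As $p^{n-k}$ is even, this contradicts Theorem~\ref{thm:upper}.

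{\bf Case 2:} there is a nontrivial relation $\sum_{i>k}c_ig_i=0$.
Scale it so that $\max_ic_i=1$. Put $c_i:=0$ for $i\leq k$, and let $I:=\{i\mid c_i=1\}$. Then
\[
\sum_{i\notin I}(1-c_i)\,g_i~=~g_1+\dots+g_n.
\]
Consider a monomial of degree $p$ in the variables indexed by $I$. Its coefficient on the right is nonpositive, while its coefficient in each summand on the left is nonnegative. So it appears in no $g_i$ with $i\notin I$. On the coordinate subspace $\C^I$, the degree-$p$ parts of these $g_i$ therefore vanish. By the relation, the degree-$p$ parts of the $g_i$ with $i\in I$ then sum to zero on $\C^I$. This leaves at most $|I|-1$ homogeneous equations in $|I|$ variables. They have a nonzero complex solution, which contradicts~\eqref{eq:no-infinity}.
\end{proof}

ACR is of most interest in the presence of conservation laws, which is the setting of part~(2) below. There we attach the folding equations to the two-reaction network of Shinar and Feinberg~\cite{SF}.

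\begin{theorem}[The bounds under ACR are attained]\label{thm:acr-sharp}
Let $p\geq2$ and $1\leq k\leq d$. Among the networks of dimension $d$ and molecularity at most $p$ that have unconditional ACR in $k$ species, there are:
\begin{enumerate}
\item a reversible network with $d$ species that admits $B(d-k,p)$ hyperbolic positive steady states;
\item a mass-conserving network with $d+1$ species that admits $p^{d-k}$ hyperbolic positive steady states in one compatibility class.
\end{enumerate}
In both cases, $\lceil p^{d-k}/2\rceil$ of these steady states are exponentially stable.
\end{theorem}

\begin{proof}
For~(1), add the reactions $0\rightleftarrows C_i$, for $i=1,\dots,k$, to $K_{d-k,p}$ (which is empty if $k=d$). A reversible network has a positive steady state for all rate constants~\cite{Boros}, so there is unconditional ACR in each $C_i$. The counts come from Theorem~\ref{thm:sharp}.

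For~(2), first let $k=1$. We use~\eqref{eq:h} in $d$ variables, with $w_1:=1-x_1$. Thus $w_j=1-x_1-\dots-x_j$. Fix $0<b<\theta^{d-1}$, and put $h_1:=x_1(w_d-b)$. By Lemma~\ref{lem:folding}, at each of the $p^{d-1}$ points $x(b,\ell)$ we have $x_1>0$, $h_1=0$, and $\sign(s)=-(-1)^{\ell_1+\dots+\ell_{d-1}}$. By Proposition~\ref{prop:zeros}, for suitable $\delta$ and $\eps$ the field~$F$ has $p^{d-1}$ positive hyperbolic zeros, of which $\lceil p^{d-1}/2\rceil$ are exponentially stable.

We define a network in the species $X_1,\dots,X_d,C_1$, with a parameter $\alpha>0$. It contains
\[
X_1+C_1\xrightarrow{\delta}2X_1
\qquad\text{and}\qquad
X_1\xrightarrow{\delta\alpha}C_1.
\]
For each $j\geq2$ and each term $\gamma x^y$ of $h_j+\eps$, it also contains
\[
y+C_1\xrightarrow{\gamma/\alpha}y+X_j\quad\text{if }\gamma>0,
\qquad\qquad
y\xrightarrow{|\gamma|}y-X_j+C_1\quad\text{if }\gamma<0.
\]
The negative terms contain $x_j$, so these reactions are well defined. The degree-$p$ part of $h_j$ is $L(x_1+\dots+x_{j-1})^p-L(x_1+\dots+x_j)^p$, so the positive terms have degree less than $p$. The network therefore has molecularity at most $p$. It is mass-conserving and has dimension $d$.

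On the class with total mass $\alpha+1-b$, we have $c_1=\alpha+w_d-b$. So $dx_1/dt=\delta h_1$, and $dx_j/dt$ is obtained from $h_j+\eps$ by multiplying its positive terms by $c_1/\alpha$. As $\alpha\to\infty$, this field converges to $F$ in $C^1$ on compact sets. For large $\alpha$, the class thus contains the required steady states.

Now take arbitrary rate constants. The equation for $X_1$ fixes the value of $c_1$ at every positive steady state. To see that one exists, give $c_1$ this value, choose any $x_1>0$, and solve $dx_j/dt=0$ for $j=2,\dots,d$ in turn. Each equation has a positive root $x_j$, because its right-hand side is positive at $x_j=0$ and has a negative coefficient of $x_j^p$. Conservation of mass then gives $dc_1/dt=0$. So the network has unconditional ACR in $C_1$.

For $k>1$, take the network just constructed in dimension $d-k+1$. For $i=2,\dots,k$, add $C_1\to C_i$ and $C_i\to C_1$, with rate constants $\eta$ and $1$. When $\eta=0$, the steady states above, extended by $c_i=0$, are hyperbolic, and their additional eigenvalues equal $-1$. They persist for small $\eta>0$, with $c_i=\eta c_1>0$. For arbitrary rate constants, the new steady-state equations say that each $c_i$ is a fixed multiple of $c_1$, and they leave the other equations unchanged. Hence there is unconditional ACR in $C_1,\dots,C_k$.
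\end{proof}

\section{Main results on the number of reactions}\label{sec:reactions}

In this section, the product complexes are unrestricted. We prove the upper bound in Theorem~\ref{thm:main-reactions} in Section~\ref{sec:few-reactants}, and we give the construction in Section~\ref{sec:family}.

\subsection{Networks with few reactants}\label{sec:few-reactants}
Let $G$ have dimension $d$ and distinct reactant complexes $y^{(1)},\dots,y^{(j)}$. Write~\eqref{eq:ode} as $f(x)=N\Psi(x)$, where $\Psi_i(x):=x^{y^{(i)}}$ and the columns of $N$ lie in $S$. If $x^*$ is a nondegenerate positive steady state, then $\rank N=d$, and $v:=\Psi(x^*)$ lies in $\ker N$. Hence $j\geq d+1$, as observed in~\cite{KNS}. In the case of equality, $v$ spans $\ker N$, and so
\begin{equation}\label{eq:proportional}
\text{a positive point $x$ is a steady state if and only if $\Psi(x)$ is a multiple of $v$.}
\end{equation}
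The next proof is a maximum principle for the extents of the reactions, in the spirit of~\cite{ADS}.

\begin{proposition}[Multistationarity forces robustness]\label{prop:shared}
Let $G$ have dimension $d$ and exactly $d+1$ reactant complexes. Assume that some compatibility class of $(G,\kappa)$ contains a nondegenerate positive steady state $x^*$ and a second positive steady state $x$. Then two reactant complexes have a species in common. If the reactants are bimolecular, then $(G,\kappa)$ has ACR, or the ratio of the concentrations of two distinct species is the same at all positive steady states.
\end{proposition}

\begin{proof}
Suppose that no two reactants have a species in common. If $X_a$ occurs in $y^{(i)}$, then $N_{al}\geq0$ for all $l\neq i$. As the columns of $N$ span $S$, we can write $x-x^*=N\diag(v)\zeta$. Since $Nv=0$, the vector $\zeta$ is not constant, and
\begin{equation}\label{eq:extent}
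x_a-x^*_a~=~\sum_{l\neq i}N_{al}\,v_l\,(\zeta_l-\zeta_i)
\qquad\text{whenever $X_a$ occurs in $y^{(i)}$.}
\end{equation}
Let $I$ and $I'$ be the disjoint sets of indices at which $\zeta$ is largest and smallest. By~\eqref{eq:proportional}, $\Psi(x)=\rho v$ for some $\rho>0$. For $i\in I$, equation~\eqref{eq:extent} gives $x_a\leq x_a^*$ for all species in $y^{(i)}$, and so $\rho\leq1$. In the same way, $I'$ gives $\rho\geq1$. Thus $\rho=1$, and all these inequalities are equalities. By~\eqref{eq:extent}, we get $N_{al}=0$ whenever $X_a$ occurs in $y^{(i)}$, $i\in I$, and $l\notin I$. The same holds for $I'$.

Consider the $(d+1)\times(d+1)$ matrix $A:=d\Psi(x^*)\,N$. Its rows indexed by $I$ are supported in $I$, and those indexed by $I'$ are supported in $I'$. Since $Av=0$ and $v$ is positive, each of these two sets of rows is linearly dependent. So $\rank A\leq d-1$. However, $df(x^*)^2=NA\,d\Psi(x^*)$ has rank $d$, because $x^*$ is nondegenerate. This contradiction proves the first claim.

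If the reactants are bimolecular, two of them have the form $X_a+Y$ and $X_a+Y'$, where $Y\neq Y'$ and each of $Y,Y'$ is a species or $0$. By~\eqref{eq:proportional}, the ratio of the corresponding monomials is the same at all positive steady states.
\end{proof}

\begin{theorem}[Upper bound in terms of reactants]\label{thm:reactants}
Let $G$ have exactly $j\geq2$ reactant complexes, all of molecularity at most $p$, where $p\geq2$. For all rate constants, each compatibility class contains at most $(p-1)p^{j-2}$ nondegenerate positive steady states.
\end{theorem}

\begin{proof}
We may assume that the class contains at least two, so that $d\leq j-1$. If $d\leq j-2$, the bound follows from Lemma~\ref{lem:bezout}(1). Let $d=j-1$. By Proposition~\ref{prop:shared}, we may assume that $y^{(1)}$ and $y^{(2)}$ both contain a species $X_a$. Since $v$ spans $\ker N$, the components of $f$ have the same span as the $d$ binomials $\Psi_1/v_1-\Psi_i/v_i$, where $i=2,\dots,j$. Dividing the first binomial by $x_a$ lowers its degree to at most $p-1$, and changes neither the positive zeros nor their nondegeneracy. Now apply Lemma~\ref{lem:bezout}(1) on the affine span of the class.
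\end{proof}

A network with $r$ reactions has at most $r$ reactants, and a network with one reactant has no nondegenerate positive steady state. So Theorem~\ref{thm:reactants} gives the upper bound in Theorem~\ref{thm:main-reactions}.

\subsection{One reaction for each doubling}\label{sec:family}
In the next family, the folding is done by the conservation laws. Taking $t=r-2$ completes the proof of Theorem~\ref{thm:main-reactions}.

\begin{proposition}[ACR and many steady states for all rate constants]\label{prop:family}
Let $t\geq1$. Consider the following network with species $U_1,V_1,\dots,U_t,V_t$ and $t+2$ reactions:
\[
H_t=\Big\{0\xrightarrow{\kappa_0}U_1+W_2,\ \ U_t\xrightarrow{\kappa_*}U_t+W_1\Big\}
\cup
\Big\{U_i+V_i\xrightarrow{\kappa_i}2U_{i+1}+2W_{i+2}\ \Big|\ 1\leq i\leq t\Big\}.
\]
Here $W_i$ stands for $V_i+\dots+V_t$, with $W_i:=0$ for $i>t$, and $U_{t+1}:=0$. Then:
\begin{enumerate}
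\item $H_t$ has unconditional ACR in $U_t$ and $V_t$;
\item for every $\kappa$, some compatibility class contains $2^{t-1}$ nondegenerate positive steady states;
\item if $t\geq2$, then for suitable $\kappa$ half of these steady states are exponentially stable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_i:=u_i-v_i$. Every reaction preserves the $t-1$ quantities
\[
T_i~:=~u_i+v_i+z_{i+1}\qquad(1\leq i<t).
\]
The linear forms $z_1,u_1,\dots,u_t$ are independent on $S$. So $H_t$ has dimension $t+1$, and these forms are coordinates on each class. With $J_i:=\kappa_iu_iv_i$, the equations on a class are
\begin{equation}\label{eq:H}
\frac{dz_1}{dt}=\kappa_0-\kappa_*u_t,
\qquad
\frac{du_1}{dt}=\kappa_0-J_1,
\qquad
\frac{du_i}{dt}=2J_{i-1}-J_i\quad(2\leq i\leq t).
\end{equation}
The steady states are therefore given by $u_t=\kappa_0/\kappa_*$ and $u_iv_i=q_i:=2^{i-1}\kappa_0/\kappa_i$ for all $i$. This proves~(1), and it shows that the steady-state value of $z_t$ depends only on $\kappa$.

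For~(2), choose $T_{t-1},\dots,T_1$ in turn so that
\begin{equation}\label{eq:totals}
T_i~>~2\sqrt{q_i}+|z_t|+T_{i+1}+\dots+T_{t-1}.
\end{equation}
We solve $u_i+v_i=T_i-z_{i+1}$ and $u_iv_i=q_i$ for $i=t-1,\dots,1$. By induction, $|z_{i+1}|\leq|z_t|+T_{i+1}+\dots+T_{t-1}$, because $|z_i|\leq u_i+v_i$ at each step. So $T_i-z_{i+1}>2\sqrt{q_i}$, and there are exactly two positive solutions, one for each sign of $z_i$. This gives $2^{t-1}$ positive steady states.

To check nondegeneracy, consider a vector of $S$ in the kernel of the Jacobian matrix. By~\eqref{eq:H}, it satisfies $du_t=0$ and $dJ_i=0$ for all $i$, and so $dv_t=0$. If $dz_{i+1}=0$, then $du_i+dv_i=0$ and $v_i\,du_i+u_i\,dv_i=0$. As $u_i\neq v_i$, we get $du_i=dv_i=0$. By induction, the vector is zero.

For~(3), take $\kappa_0=\kappa_*=\delta$ and $\kappa_1=\dots=\kappa_t=1$. Fix totals with $T_i>1+T_{i+1}+\dots+T_{t-1}$, so that~\eqref{eq:totals} holds for small $\delta$. As $\delta\to0$, each steady state converges to a point at which all $u_i+v_i$ are positive. On the class, $v_i-u_i$ depends only on $z_1,u_1,\dots,u_{i-1}$. So the Jacobian matrix of the last $t$ equations in~\eqref{eq:H} with respect to $u$ is lower triangular, with diagonal entries $-(u_i+v_i)$. Lemma~\ref{lem:slow} applies, with $s=-du_t/dz_1$ computed along the curve on which all $u_iv_i$ are constant. Along this curve,
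\[
\frac{dz_{i+1}}{dz_i}=-\frac{z_i}{u_i+v_i}\quad(i<t)
\qquad\text{and}\qquad
\frac{du_t}{dz_t}=\frac{u_t}{u_t+v_t}>0.
\]
Each sign pattern of $(z_1,\dots,z_{t-1})$ occurs exactly once, so $s<0$ at half of the steady states.
\end{proof}

\section{Discussion}\label{sec:discussion}

We determined the maximum numbers of nondegenerate and of stable positive steady states, for every molecularity and every number of species or dimension. The only restrictions on these numbers are B\'ezout's theorem and the value of one Brouwer degree. We also determined the maximum number of nondegenerate steady states under ACR, and found that each robust concentration costs exactly one species.

Two parts of Question~\ref{q:main} are not settled exactly. The first is the number of \emph{stable} steady states under ACR. In dimension $d$, our results place the maximum number of exponentially stable ones between $\lceil p^{d-k}/2\rceil$ and $p^{d-k}$.

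The second is the number of reactions. For bimolecular reactants, the bounds $2^{r-3}$ and $2^{r-2}$ differ by a factor of two. If the products must also be bimolecular, the gap is wider. Disjoint copies of the three-reaction network in~\cite{KNS} give ACR and $m$ nondegenerate steady states with $3\lceil\log_2m\rceil$ reactions, while our lower bound is $\lceil\log_2m\rceil+2$. We do not know the correct coefficient of $\log_2m$.

Finally, the extremal networks in Section~\ref{sec:species} use widely separated and carefully chosen rate constants, whereas those in Proposition~\ref{prop:family} have exponentially many steady states for all rate constants. For applications in synthetic biology, it would be useful to know how many stable steady states $n$ species can support when the rate constants are controlled only to a fixed relative precision.

\begin{thebibliography}{99}

\bibitem{ADS} D.~Angeli, P.~De~Leenheer, and E.~Sontag. Graph-theoretic characterizations of monotonicity of chemical networks in reaction coordinates. \emph{J. Math. Biol.}, 61:581--616, 2010.

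\bibitem{BBH-adding} M.~Banaji, B.~Boros, and J.~Hofbauer. Adding species to chemical reaction networks: preserving rank preserves nondegenerate behaviours. \emph{Appl. Math. Comput.}, 426:127109, 2022.

\bibitem{BBH-planar} M.~Banaji, B.~Boros, and J.~Hofbauer. Bifurcations in planar, quadratic mass-action networks with few reactions and low molecularity. arXiv:2406.13451, 2024.

\bibitem{BF} M.~Banaji and E.~Feliu. Positive equilibria in mass action networks: geometry and bounds. arXiv:2409.06877, 2024.

\bibitem{BN} A.~Ben-Tal and A.~Nemirovski. On polyhedral approximations of the second-order cone. \emph{Math. Oper. Res.}, 26:193--205, 2001.

\bibitem{Bihan} F.~Bihan. Polynomial systems with $\binom{n+k}{n}$ positive solutions. arXiv:2612.02674, 2026.

\bibitem{BS} F.~Bihan and F.~Sottile. New fewnomial upper bounds from Gale dual polynomial systems. \emph{Mosc. Math. J.}, 7:387--407, 2007.

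\bibitem{Boros} B.~Boros. Existence of positive steady states for weakly reversible mass-action systems. \emph{SIAM J. Math. Anal.}, 51:435--449, 2019.

\bibitem{CFMW} C.~Conradi, E.~Feliu, M.~Mincheva, and C.~Wiuf. Identifying parameter regions for multistationarity. \emph{PLoS Comput. Biol.}, 13:e1005751, 2017.

\bibitem{CHW} G.~Craciun, J.~W. Helton, and R.~J. Williams. Homotopy methods for counting reaction network equilibria. \emph{Math. Biosci.}, 216:140--149, 2008.

\bibitem{EGH} D.~Eisenbud, M.~Green, and J.~Harris. Cayley--Bacharach theorems and conjectures. \emph{Bull. Amer. Math. Soc.}, 33:295--324, 1996.

\bibitem{FRW} E.~Feliu, A.~D. Rendall, and C.~Wiuf. A proof of unlimited multistability for phosphorylation cycles. \emph{Nonlinearity}, 33:5629--5658, 2020.

\bibitem{FF} M.~E. Fisher and A.~T. Fuller. On the stabilization of matrices and the convergence of linear iterative processes. \emph{Proc. Cambridge Philos. Soc.}, 54:417--425, 1958.

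\bibitem{Fulton} W.~Fulton. \emph{Intersection Theory}. Springer, second edition, 1998.

\bibitem{HT} V.~H\'ars and J.~T\'oth. On the inverse problem of reaction kinetics. In \emph{Qualitative Theory of Differential Equations}, Colloq. Math. Soc. J\'anos Bolyai 30, pages 363--379, 1981.

\bibitem{JS} B.~Joshi and A.~Shiu. Which small reaction networks are multistationary? \emph{SIAM J. Appl. Dyn. Syst.}, 16:802--833, 2017.

\bibitem{KNS} N.~Kaihnsa, T.~Nguyen, and A.~Shiu. Absolute concentration robustness and multistationarity in reaction networks: Conditions for coexistence. arXiv:2307.04186, 2023.

\bibitem{KM} V.~Klee and G.~J. Minty. How good is the simplex algorithm? In \emph{Inequalities III}, pages 159--175. Academic Press, 1972.

\bibitem{KZ} M.~A. Krasnosel'ski\u{\i} and P.~P. Zabre\u{\i}ko. \emph{Geometrical Methods of Nonlinear Analysis}. Springer, 1984.

\bibitem{Murty} K.~G. Murty. Computational complexity of complementary pivot methods. \emph{Math. Programming Stud.}, 7:61--73, 1978.

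\bibitem{OSS} N.~Obatake, A.~Shiu, and D.~Sofia. Mixed volume of small reaction networks. \emph{Involve}, 13:845--860, 2020.

\bibitem{SF} G.~Shinar and M.~Feinberg. Structural sources of robustness in biochemical reaction networks. \emph{Science}, 327:1389--1391, 2010.

\bibitem{TX} X.~Tang and H.~Xu. Multistability of small reaction networks. \emph{SIAM J. Appl. Dyn. Syst.}, 20:608--635, 2021.

\bibitem{TZ} X.~Tang and J.~Zhang. The ubiquity of three steady states: Minimal multistable zero-one reaction networks. arXiv:2608.01116, 2026.

\bibitem{TG} M.~Thomson and J.~Gunawardena. Unlimited multistability in multisite phosphorylation systems. \emph{Nature}, 460:274--277, 2009.

\bibitem{Wilhelm} T.~Wilhelm. The smallest chemical reaction system with bistability. \emph{BMC Syst. Biol.}, 3:90, 2009.

\bibitem{Yarotsky} D.~Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks}, 94:103--114, 2017.

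\end{thebibliography}

\end{document}
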